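\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\avg}[1]{\frac{1}{|B_{#1}|}\int_{B_{#1}}}

\begin{document}
\title[Ball averages and the aggregation equation]
{On ball averages and similarity solutions to the aggregation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of H.~Dong on the aggregation
equation with kernel $\nabla K(x)=x|x|^{\alpha-2}$: if $d\ge3$ and
$\alpha\in[4-d,2)$, then a radially symmetric first-kind similarity
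solution consists of at most one delta ring and a point mass at the
origin. By the divergence theorem, the rate at which a sphere contracts
is proportional to the average of $|x|^{\alpha-2}*u$ over the enclosed
ball, and this function is superharmonic in the stated range. One
argument covers the whole range, without series or special functions.
The same formula gives the inequality behind Dong's multi delta-ring
solutions for $2-d<\alpha<\min\{2,4-d\}$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the aggregation equation
\begin{equation}\label{agg}
u_t+\Div(uv)=0,\qquad v=-\nabla K*u
\end{equation}
in $\bR^d$, where $u\ge0$ is a distribution of mass and
\[
\nabla K(x)=x|x|^{\alpha-2},\qquad 2-d<\alpha<2.
\]
It describes particles that attract one another in pairs, and for these
kernels mass can collapse to a point in finite time. For background we
refer to Bertozzi, Carrillo, and Laurent \cite{BCL} and to Bertozzi,
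Garnett, and Laurent \cite{BGL}. The simplest collapsing solutions are
the similarity solutions of the first kind,
\begin{equation}\label{sim}
u(t,x)=R(t)^{-d}u_0\big(x/R(t)\big),
\end{equation}
which keep their mass and their shape. An example is a delta ring, that
is, a uniform measure on a shrinking sphere.

For $\alpha=1$, a planar solution with two rings was found in
\cite{BCL}, while Dong \cite{D1} showed that for $d\ge3$ a radial
profile can contain only one ring and a mass at the origin. In
\cite{D2} he extended this classification to all $\alpha\in[4-d,2)$,
and he constructed solutions with any finite number of rings for
$\alpha<4-d$.

The difficulty in the classification is to show that $\phi(r)/r$ is
nonincreasing, where $\phi(r)$ is the speed induced at radius $r$ by the
unit ring. In \cite{D2} this takes three arguments: an exact evaluation
for $\alpha=4-d$, repeated integration by parts in the polar angle for
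$\alpha\ge5-d$, and a power series with explicitly computed coefficients
in between. The monotonicity is equivalent to the concavity of the
potential of the ring as a function of $|x|^2$. In this form it can also
be read off from the work of Frank and Matzke \cite{FM}, who express the
potential by hypergeometric functions and prove convexity properties of
those functions. For $2<\alpha<4$, Davies, Lim, and McCann \cite{DLM}
obtained an analogous classification by estimating angular integrals in
the third derivative of the potential.

Our purpose is to prove both theorems of \cite{D2}, which are Theorems
\ref{thm1} and \ref{thm2} below, without computing the field of a ring.
A radial field is determined by its flux through spheres. Hence
\[
\frac{|v(x)|}{|x|}=\frac{d+\alpha-2}{d}\cdot
\avg{r}\big(|\cdot|^{\alpha-2}*u\big),\qquad r=|x|.
\]
For $\alpha\in[4-d,2)$ the integrand is superharmonic. Its average
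therefore decreases with $r$, and does so strictly once the ball
contains some mass. So two spheres in the support cannot contract at the
same rate, which is the classification. For $\alpha<4-d$ the kernel
$|x|^{\alpha-2}$ is strictly subharmonic away from its pole. This
replaces the Gamma function inequality used in \cite{D2} to construct
several rings.

The ingredients have earlier sources. The comparison of the contraction
rates at two radii, and the triangular system in Section \ref{sec3}, are
Dong's \cite{D1,D2}. He also used the mean value property of harmonic
functions to evaluate two angular integrals at $\alpha=4-d$. Writing a
radial velocity as an integral of $\Delta K*u$ over a ball is standard
in mass comparison arguments; see, for example, Yao \cite{Y}. Closest in
spirit is the work of Carrillo and Shu \cite{CS}, who use the sign of
the bi-Laplacian of an interaction potential to prove uniqueness of
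local energy minimizers. For the potential $|x|^2/2-K$, their
description of the minimizers concerns $\alpha\le4-d$; see the
discussion in \cite[Section 1]{FM}. The monotonicity of superharmonic
means is classical, and we include its proof. What we add is the
observation that Dong's monotonicity is an instance of it.

\section{Classification of similarity solutions}\label{sec2}

Throughout we write
\[
s=2-\alpha\in(0,d),\qquad \nabla K(x)=x|x|^{-s},\qquad \nabla K(0)=0.
\]
Let $B_r$ be the open ball of radius $r$ about the origin. Let
$\sigma_\rho$ be the uniform probability measure on $\partial B_\rho$,
with $\sigma_0=\delta_0$. A radially symmetric probability measure $\mu$
can be written as $\mu=\int\sigma_\rho\,\md\hat\mu(\rho)$, where
$\hat\mu$ is the image of $\mu$ under $x\mapsto|x|$. As in \cite{D2},
its velocity field is summed ring by ring:
\begin{equation}\label{vel}
v[\mu](x)=-\int_{[0,\infty)}(\nabla K*\sigma_\rho)(x)\,\md\hat\mu(\rho)
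\quad(x\ne0),\qquad v[\mu](0)=0.
\end{equation}
Since $s<d$, the function $|\nabla K|$ is integrable over every sphere
of positive radius, so the integrand is well defined. Lemma \ref{flux}
will show that the integral converges and is locally bounded away from
the origin, with no assumption on the moments of $\mu$. By Fubini's
theorem, $v[\mu]=-\nabla K*\mu$ wherever the convolution converges
absolutely.

\begin{definition}\label{def}
Let $\mu_0$ be a radially symmetric probability measure, and let
$R\in C^1([0,T))$ be positive with $R(0)=1$. As in \eqref{sim}, let
$\mu_t$ be the image of $\mu_0$ under $x\mapsto R(t)x$. We call
$(\mu_t)$ a \emph{radially symmetric first-kind similarity solution} if
\begin{equation}\label{weak}
\frac{\md}{\md t}\int\xi\,\md\mu_t
=\int\nabla\xi\cdot v[\mu_t]\,\md\mu_t,\qquad 0\le t<T,
\end{equation}
for every $\xi\in C_c^\infty(\bR^d)$ that is constant near the origin.
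\end{definition}

Both sides of \eqref{weak} are continuous in $t$, so this includes the
distributional solutions of the form \eqref{sim}. By the chain rule it
also includes the solutions in the sense of \cite{D2}, for which
$t\mapsto R(t)x$ is a trajectory of the velocity field whenever
$x\in\supp\mu_0$.

\begin{theorem}[Dong \cite{D2}]\label{thm1}
Let $d\ge3$ and $\alpha\in[4-d,2)$. For every radially symmetric
first-kind similarity solution of \eqref{agg}, there are
$m_0,m_1\ge0$ and $\rho_1>0$ such that
\[
\hat\mu_0=m_0\delta_0+m_1\delta_{\rho_1}.
\]
\end{theorem}

We shall express the velocity through the ball averages
\[
M(r,y)=\avg{r}|x-y|^{-s}\,\md x,\qquad r>0,\quad y\in\bR^d.
\]
Integrating separately over $|x-y|<r$ and $|x-y|\ge r$, we see that
\begin{equation}\label{bound}
0<M(r,y)\le\Big(\frac d{d-s}+1\Big)r^{-s}.
\end{equation}

\begin{lemma}\label{flux}
Let $d\ge1$ and $0<s<d$, and let $\mu$ be a radially symmetric
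probability measure. Then for $x\ne0$,
\begin{equation}\label{rate}
v[\mu](x)=-\Lambda_\mu(|x|)\,x,\qquad
\Lambda_\mu(r):=\frac{d-s}{d}\int M(r,y)\,\md\mu(y).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, $(\nabla K*\sigma_\rho)(x)=cx$ on $\partial B_r$ for some
number $c=c(r,\rho)$. The flux of this field through $\partial B_r$ is
$cd|B_r|$. By Fubini's theorem and the divergence theorem, the flux also
equals
\begin{multline*}
\int\!\!\int_{\partial B_r}\nabla K(x-y)\cdot\frac xr\,
\md S(x)\,\md\sigma_\rho(y)\\
=(d-s)\int\!\!\int_{B_r}|x-y|^{-s}\,\md x\,\md\sigma_\rho(y).
\end{multline*}
To justify the divergence theorem at the pole, apply it with
$z(|z|^2+\varepsilon)^{-s/2}$ in place of $\nabla K(z)$. This smooth
field is dominated by $|\nabla K(z)|$ and its divergence by $d|z|^{-s}$,
so we may let $\varepsilon\to0$. Thus \eqref{rate} holds for
$\mu=\sigma_\rho$. Integrating against $\hat\mu$, as \eqref{bound}
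permits, gives the general case.
\end{proof}

In a similarity solution all rings contract at the same rate. Indeed,
given $\eta\in C_c^\infty((0,\infty))$, take
$\xi(x)=-\int_{|x|}^\infty\eta(r)r^{-1}\,\md r$, so that
$x\cdot\nabla\xi=\eta(|x|)$. Then \eqref{weak} at $t=0$ reads
$\int(R'(0)+\Lambda_{\mu_0})\,\eta\,\md\hat\mu_0=0$. With
$\lambda=-R'(0)$, we obtain
\begin{equation}\label{profile}
\Lambda_{\mu_0}(r)=\lambda\qquad
\text{for $\hat\mu_0$-almost every $r>0$}.
\end{equation}

The hypothesis $\alpha\in[4-d,2)$ means that $0<s\le d-2$. It enters
only through the following mean value inequality.

\begin{lemma}\label{key}
Let $0<s\le d-2$ and $0<a<b$. Then $M(a,y)\ge M(b,y)$ for all
$y\in\bR^d$, and the inequality is strict for $y\in B_b$.
\end{lemma}

\begin{proof}
Let $f$ be smooth near $\overline{B_r}$. Rescaling to the unit ball, and
then integrating by parts with $x=-\frac12\nabla(r^2-|x|^2)$, we get
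\begin{equation}\label{deriv}
\begin{aligned}
\frac{\md}{\md r}\bigg(\avg{r}f\,\md x\bigg)
&=\frac1{r|B_r|}\int_{B_r}x\cdot\nabla f\,\md x\\
&=\frac1{2r|B_r|}\int_{B_r}(r^2-|x|^2)\,\Delta f\,\md x.
\end{aligned}
\end{equation}
Hence, for $f\in C^\infty(\bR^d)$,
\begin{equation}\label{green}
\avg{a}f\,\md x-\avg{b}f\,\md x=-\int G\,\Delta f\,\md x,
\end{equation}
where the function
\[
G(x)=\int_a^b\frac{(r^2-|x|^2)_+}{2r|B_r|}\,\md r
\]
is continuous, positive in $B_b$, and zero elsewhere.

Now take $f(x)=|x-y|^{-s}$. In the sense of distributions, $-\Delta f$
is the locally finite nonnegative measure
\[
\nu_y=\begin{cases}
s(d-2-s)\,|x-y|^{-s-2}\,\md x&\text{if } s<d-2,\\
(d-2)\,|\partial B_1|\,\delta_y&\text{if } s=d-2.
\end{cases}
\]
(In the first case $f\in W^{2,1}_{\rm loc}$, and in the second $f$ is
the Newtonian kernel.) Apply \eqref{green} to the mollifications of $f$.
Since $f\in L^1_{\rm loc}$ and $G\in C_c(\bR^d)$, in the limit we obtain
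\begin{equation}\label{diff}
M(a,y)-M(b,y)=\int G\,\md\nu_y\ge0.
\end{equation}
As $y\in\supp\nu_y$, the integral is positive when $y\in B_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $E$ be the set of all $r>0$ in $\supp\hat\mu_0$ with
$\Lambda_{\mu_0}(r)=\lambda$. By \eqref{profile}, the measure
$\hat\mu_0$ is concentrated on $\{0\}\cup E$. Suppose that $E$ contains
two points $a<b$. Then $\mu_0(B_b)>0$, because $a\in\supp\hat\mu_0$.
Lemma \ref{key} now gives
\[
0=\Lambda_{\mu_0}(a)-\Lambda_{\mu_0}(b)
=\frac{d-s}{d}\int\big(M(a,y)-M(b,y)\big)\,\md\mu_0(y)>0,
\]
which is impossible. So $E$ has at most one point.
\end{proof}

\begin{remark}
The kernel studied in \cite{D2} is
$\phi(r)=e_1\cdot(\nabla K*\sigma_1)(re_1)$. By Lemma \ref{flux},
\[
\frac{\phi(r)}r=\frac{d-s}d\,M(r,e_1).
\]
Thus \eqref{diff} also recovers the precise monotonicity proved there.
For $\alpha\in(4-d,2)$, the quotient $\phi(r)/r$ decreases strictly on
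$(0,\infty)$. For $\alpha=4-d$, it is constant up to $r=1$ and decreases
strictly afterwards.
\end{remark}

\section{Construction of multi delta-ring solutions}\label{sec3}

We now show that the range in Theorem \ref{thm1} is sharp. First note
that \eqref{profile}, with $\lambda>0$, is also sufficient for $\mu_0$
to generate a similarity solution. Indeed, the function
\begin{equation}\label{R}
R(t)=(1-s\lambda t)^{1/s},\qquad 0\le t<(s\lambda)^{-1},
\end{equation}
satisfies $R'=-\lambda R^{1-s}$. Since $\nabla K$ is homogeneous,
\[
v[\mu_t](R(t)x)=R(t)^{1-s}v[\mu_0](x)=R'(t)x
\]
whenever $x=0$ or $\Lambda_{\mu_0}(|x|)=\lambda$. These points therefore
move along trajectories of the velocity field, and the chain rule gives
\eqref{weak} for all $\xi\in C_c^\infty(\bR^d)$.

\begin{theorem}[Dong \cite{D2}]\label{thm2}
Let $d\ge1$ and $2-d<\alpha<\min\{2,4-d\}$. For every $n\ge2$, equation
\eqref{agg} has a radially symmetric first-kind similarity solution with
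\[
\hat\mu_0=\sum_{k=1}^nm_k\delta_{\rho_k},\qquad
m_k>0,\quad 0<\rho_1<\dots<\rho_n.
\]
\end{theorem}

The hypothesis means that $\max\{0,d-2\}<s<d$. Put $g(r)=M(r,e_1)$. By
rotation and scaling, $M(r,y)=|y|^{-s}g(r/|y|)$ for $y\ne0$. We need
three facts about $g$, which we verify after deducing the theorem from
them as in \cite{D2}.

\begin{lemma}\label{three}
If $\max\{0,d-2\}<s<d$, then
\[
\lim_{r\to0}g(r)=1,\qquad \lim_{r\to\infty}g(r)=0,\qquad g(1)>1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\rho_k=L^k$ with $L>1$. By \eqref{rate},
\[
\Lambda_{\mu_0}(\rho_k)
=\frac{d-s}d\sum_{j=1}^ng(L^{k-j})\,\rho_j^{-s}m_j.
\]
It is enough to find positive numbers $z_1,\dots,z_n$ with
\begin{equation}\label{system}
\sum_{j=1}^ng(L^{k-j})\,z_j=1,\qquad k=1,\dots,n,
\end{equation}
since the masses $m_j=\rho_j^sz_j/\sum_i\rho_i^sz_i$ then satisfy
\eqref{profile} with some $\lambda>0$. As $L\to\infty$, Lemma
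\ref{three} shows that the coefficients of \eqref{system} tend to those
of the invertible triangular system
\[
g(1)z_k+\sum_{j>k}z_j=1,\qquad k=1,\dots,n.
\]
Its solution is $z_k=g(1)^{-1}\big(1-g(1)^{-1}\big)^{n-k}$, which is
positive because $g(1)>1$. Matrix inversion is continuous, so
\eqref{system} has a positive solution for all large $L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{three}]
The number $g(r)$ is the average of $f(x)=|x-e_1|^{-s}$ over $B_r$. The
first limit is therefore $f(0)=1$, and the second follows from
\eqref{bound}. In $B_1$ the function $f$ is smooth and
\[
\Delta f=s(s+2-d)\,|x-e_1|^{-s-2}>0.
\]
The identity \eqref{deriv}, which holds in every dimension, gives $g'>0$
on $(0,1)$. Since $f$ is locally integrable, $g$ is continuous at $r=1$.
Hence $g(1)>1$.
\end{proof}

\section{An example}

At the threshold between the two theorems, the ball averages also give
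the collapse time of every solution that has a ring.

\begin{example}
Let $d\ge3$, $\alpha=4-d$, and $\mu_0=m_0\delta_0+m_1\sigma_\rho$, where
$m_0\ge0$, $m_1>0$, $m_0+m_1=1$, and $\rho>0$. Then $\mu_0$ generates a
similarity solution with
\[
R(t)=(1-t/T_0)^{1/(d-2)},\qquad
T_0=\frac{d\,\rho^{d-2}}{(d-2)(dm_0+2m_1)}.
\]
\end{example}

Here $s=d-2$, and direct integration gives
$M(\rho,0)=\frac d2\rho^{2-d}$. For $|y|=\rho$, apply \eqref{diff} with
$b=\rho$. The measure $\nu_y$ is concentrated at $y$ and $G(y)=0$, so
$M(\rho,y)=M(a,y)$ for all $a<\rho$. Letting $a\to0$ gives
$M(\rho,y)=\rho^{2-d}$. Thus \eqref{profile} holds with
$\lambda=(m_0+2m_1/d)\rho^{2-d}$, and the formulas follow from
\eqref{R}.

\end{document}
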